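\documentclass[aps,prl,reprint,twocolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Exact cluster structure and lattice-dependent exponents in Fock-space percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Classical percolation in the Fock space of a disordered quantum Ising chain has been proposed as a proxy for many-body localisation, and its critical point $W_c$ and exponent $\nu=2$ are known. We determine the clusters themselves, and find the critical behaviour in every dimension. On a chain, or any tree, two basis states lie in the same cluster if and only if they have the same frozen spins. For the chain this gives, throughout the localised phase, exact growth rates for the mean number and mean size of clusters, the density of frozen spins, and the decay rate of the probability of a single cluster. The published expression for the last of these turns out to be only a bound. On a Bravais lattice in $d$ dimensions we prove that $W_c$ is unchanged, that the fractal dimension of clusters departs from unity as $(W-W_c)^p$, and that $\nu=p/d$, where $p$ is the number of vertices of a polytope generated by the bond vectors. Thus $\nu=2$, $3$ and $8/3$ on the square, triangular and simple cubic lattices.
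\end{abstract}

\maketitle

A disordered interacting quantum system can be viewed as a single particle hopping on a graph of many-body basis states. This viewpoint underlies the early theory of many-body localisation~\cite{baa,gmp} and much later work~\cite{review}. Localised eigenstates appear in it as fractals, spread over a number of basis states that grows as a power, smaller than one, of the Fock-space dimension~\cite{mace}. Exact simulations of the transition reach only about thirty spins~\cite{padhan}. It is therefore valuable to have simplified problems in which the onset of this fractality, and its dependence on dimension and lattice structure, can be found without approximation.

One such problem was introduced by Roy, Logan and Chalker~\cite{rlc}, who kept only the resonant edges of the Fock-space graph of an Ising chain. From a recursion for the probability that these edges connect the whole graph, they obtained the critical disorder strength and the exponent $\nu=2$. They traced the transition to frozen segments of the chain, and studied cluster sizes and local magnetisations numerically~\cite{rlc,rcl}. Related constructions have since been examined for other chains~\cite{prelovsek,prasad}. To our knowledge the cluster sizes have not been calculated, and the model has not been solved above one dimension.

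In this paper we address both questions. We classify all clusters of the chain for every disorder realisation, and so reduce the integer moments of the cluster size to finite transfer matrices. The classification also shows that the recursion of Ref.~\cite{rlc} is not exact, although its critical point and exponent are correct. We then establish the critical behaviour on arbitrary Bravais lattices, where the exponent proves to depend on the lattice and not only on its dimension. Full proofs are given in the supplementary material.

Our methods draw on several sources. The problem is a kinetically constrained model~\cite{rcl,kcm}, close to the Fredrickson-Andersen model~\cite{fa} with random thresholds~\cite{shapira}. In that model frozen spins are known to label clusters, because one spin orientation facilitates all neighbours~\cite{zhou}. Here a spin may facilitate one neighbour and obstruct another, so a different argument is needed. We identify frozen spins by the whitening procedure used for constraint satisfaction problems~\cite{parisi}, where it does not in general determine the cluster~\cite{az}. A classification similar in spirit to ours is known for sliding tokens on trees~\cite{demaine}. In higher dimensions we adapt droplet arguments from bootstrap percolation~\cite{vanenter,schonmann,bsu}. The idea that rare defects stabilise a region by occupying its corners is familiar from bootstrap percolation in a polluted environment~\cite{gm}.

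We begin with the model. On a graph of $N$ sites with maximum coordination number $z$, take
\begin{equation}
\mathcal{H}=J_z\sum_{\langle ij\rangle}\sigma^z_i\sigma^z_j+\sum_i h_i\sigma^z_i+J\sum_i\sigma^x_i ,
\end{equation}
with $J_z>0$ and independent fields $h_i$ uniform on $[-W,W]$. The $N_\mathcal{H}=2^N$ configurations $\sigma$ of the $z$-components are the nodes of a hypercube. The edge that reverses spin $i$ is active if the change in diagonal energy is smaller than $J$, that is, if
\begin{equation}
\Big|h_i+J_z\sum_{j\sim i}\sigma_j\Big|<J/2 .
\label{eq:rule}
\end{equation}
Clusters $\mathcal{C}$ are the components formed by active edges, and $N_\mathcal{C}$ is their size. Following Ref.~\cite{rlc} we require every edge to be active at $W=0$, which means $J>2zJ_z$.

The diagnostics are the probability $\overline{X}_N$ that there is only one cluster, and the sizes $\mathcal{S}_\mathrm{avg}=\overline{N_\mathcal{C}}$ and $\mathcal{S}_\mathrm{typ}=\exp\overline{\ln N_\mathcal{C}}$. These define fractal dimensions through $\mathcal{S}_\mathrm{avg/typ}\sim N_\mathcal{H}^{\alpha_\mathrm{avg/typ}}$. Unless stated otherwise, $\mathcal{C}$ is the cluster of a uniformly chosen node, and the overline averages over this node and the fields. We write
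\begin{equation}
W_c=J/2,\qquad \epsilon=\max(0,\,1-W_c/W).
\end{equation}
A site with $|h_i|\ge J/2$ is called a \emph{flag}~\cite{rcl}, and $\epsilon$ is the density of flags.

Let $s_i$ be the sign of $h_i$, and say that a neighbour $j$ \emph{hinders} $i$ if $\sigma_j=s_i$. Since $J>2zJ_z$, Eq.~\eqref{eq:rule} can fail only when the total field has sign $s_i$. Spin $i$ is therefore blocked precisely when at least $k_i$ neighbours hinder it. For a site with $z_i$ neighbours this threshold is
\begin{equation}
k_i=\min\{n\ge0:\ |h_i|+(2n-z_i)J_z\ge J/2\}.
\label{eq:k}
\end{equation}
Sites with $k_i>z_i$ are \emph{free}. A configuration is \emph{locked} on a set of sites if each $i$ in the set is hindered by at least $k_i$ members of the set. The union of all such sets is again locked, and we call it the \emph{core}. Core spins can never flip.

Our first result is that on a tree there is no other conserved quantity: \emph{two configurations belong to the same cluster if and only if they have the same core and agree on it.} Moreover, every spin outside the core takes both values within the cluster. This holds for arbitrary thresholds and signs.

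We now apply this to the open chain with $W>W_c$. An interior site is free, or has $k=2$, $1$ or $0$, with respective probabilities
\begin{gather}
f=\frac{J-4J_z}{2W},\qquad a=\frac{2J_z}{W},\nonumber\\
b=\min(\epsilon,a),\qquad \zeta=\epsilon-b .
\end{gather}
The Fock-space graph is disconnected precisely when some configuration has a non-empty core. This requires a site with $k=0$, or an interval with thresholds $1,2,\dots,2,1$ in which $s_{j-1}=s_{j+1}$ at every interior site $j$. Counting the realisations that contain neither gives $\overline{X}_N\sim\lambda^N$, with
\begin{equation}
\lambda=\frac{J+2J_z+\sqrt{(J-2J_z)(8\widetilde W-3J-2J_z)}}{4W}
\label{eq:lambda}
\end{equation}
and $\widetilde W=\min(W,W_c+2J_z)$. Near the transition,
\begin{equation}
1-\lambda=\frac{4(W-W_c)^2}{J(J-2J_z)}+\mathcal{O}[(W-W_c)^3].
\label{eq:lambdaexp}
\end{equation}
The corresponding formula in Ref.~\cite{rlc} has $J-4J_z$ in place of $J-2J_z$. Its recursion uses a condition for connectivity that is sufficient but not necessary, and in effect omits the restriction on signs. For the couplings simulated there, $J=4.1J_z$, the true length $-1/\ln\lambda$ close to $W_c$ is larger by a factor of 21.

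The classification also gives the cluster sizes. For every integer $q\ge0$,
\begin{equation}
\overline{\textstyle\sum_\mathcal{C}N_\mathcal{C}^{\,q}}\sim\lambda_q^N ,
\label{eq:moments}
\end{equation}
where the sum is over all clusters and $\lambda_q$ is the largest eigenvalue of the $(q+4)\times(q+4)$ matrix in Eq.~\eqref{eq:Mq}. The mean number of clusters thus grows as $\lambda_0^N$, and throughout the localised phase
\begin{equation}
\alpha_\mathrm{avg}=\log_2(\lambda_2/2).
\end{equation}
Close to $W_c$ we find, with corrections $\mathcal{O}(\epsilon^3)$,
\begin{align}
1-\alpha_\mathrm{avg}&=\frac{J(3J-J_z)\,\epsilon^2}{4(J-J_z)(2J-J_z)\ln2},
\label{eq:aavg}\\
1-\alpha_\mathrm{typ}&=\epsilon^2\sum_{n=0}^\infty\Big(\frac{2J_z}{J}\Big)^{n}H_2(2^{-n-2}),
\label{eq:atyp}
\end{align}
where $H_2(t)=-t\log_2t-(1-t)\log_2(1-t)$.

Local observables are accessible too. The magnetisation of a site, averaged over a cluster, equals $\pm1$ if and only if the site is in the core. In the bulk of a long chain this has probability
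\begin{equation}
\rho=\zeta+by(2-y)+ay^2,\qquad y=\frac{2\zeta+b}{4-a-b}.
\label{eq:rho}
\end{equation}
The magnetisation distribution therefore has peaks at $\pm1$, of the kind observed in Ref.~\cite{rlc}, with weight $\rho/2$ each.

We turn next to higher dimensions. Label the sites of a Bravais lattice by $\mathbb{Z}^d$, and let the neighbours of $x$ be $x\pm v$ for $v\in\V$. Here $\V$ is any finite set of non-zero lattice vectors that spans $\mathbb{R}^d$ and contains no pair $v,-v$, so that $z=2|\V|$. We use periodic boundaries, with $N=L^d$. The relevant geometric object is the zonotope
\begin{equation}
\Z=\Big\{\sum_{v\in\V}t_v\,v:\ |t_v|\le1\Big\},
\end{equation}
and we denote its number of vertices by $p$. Below, $c$ and $C$ are positive constants that depend on $\V$ and $J/J_z$.

Our second result describes the transition on all these lattices. For $W\le W_c$ there is a single cluster with probability at least $1-Ce^{-cL}$. For every $W>W_c$ both fractal dimensions are smaller than one, and for small $\epsilon$
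\begin{equation}
c\,\epsilon^p\le1-\alpha_\mathrm{avg}\le1-\alpha_\mathrm{typ}\le C\epsilon^p .
\label{eq:bounds}
\end{equation}
These statements hold for upper and lower limits in $L$, and for any rule used to select the cluster. They include the choice in Ref.~\cite{rlc} of the node closest to the mean energy. For a uniformly chosen node we have, more precisely,
\begin{equation}
1-\alpha_\mathrm{typ}=A\epsilon^p+\mathcal{O}(\epsilon^{p+1}).
\label{eq:A}
\end{equation}
If $L\to\infty$ with $g=\epsilon L^{d/p}$ fixed, then
\begin{equation}
\overline{X}_N\to e^{-\kappa g^p},\qquad \mathcal{S}_\mathrm{typ}/N_\mathcal{H}\to2^{-Ag^p}.
\label{eq:scaling}
\end{equation}
The constants $A,\kappa>0$ are given by the convergent sums in Eq.~\eqref{eq:Aphi}. Equation~\eqref{eq:scaling} supplies the finite-size scaling functions, and shows that
\begin{equation}
\nu=p/d .
\label{eq:nu}
\end{equation}
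Examples are listed in Table~\ref{tab}.

\begin{table}
\caption{Number of vertices $p$ of the zonotope, and the resulting exponent $\nu=p/d$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcc}
Lattice & $\Z$ & $p$ & $\nu$\\ \hline
chain, any finite range & segment & 2 & 2\\
square & square & 4 & 2\\
triangular & hexagon & 6 & 3\\
square with diagonals & octagon & 8 & 4\\
simple cubic & cube & 8 & $8/3$\\
bcc & rhombic dodecahedron & 14 & $14/3$\\
fcc & truncated octahedron & 24 & 8\\
hypercubic & hypercube & $2^d$ & $2^d/d$
\end{tabular}
\end{ruledtabular}
\end{table}

The origin of Eq.~\eqref{eq:nu} is geometrical. A site that is not a flag can be frozen only if more than half of its neighbours are frozen. A corner of a finite frozen droplet has at most half of its neighbours inside the droplet, and so must be a flag. Every droplet has at least $p$ corners, and some have exactly $p$. Droplets therefore have density of order $\epsilon^p$ and spacing of order $\epsilon^{-p/d}$. The work in the proof lies in showing that neither extended frozen structures nor any other obstruction disconnects Fock space first, however rare the free sites are.

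Since $\V$ contains a basis, $p\ge2^d$. The Harris-CCFS bound $\nu\ge2/d$~\cite{harris,ccfs} is hence always obeyed, but it is saturated only for $d=1$. In one dimension $\nu$ is also independent of the range of the couplings. For $d\ge2$ there is no such universality: adding diagonal bonds to the square lattice doubles $\nu$. This is a reason for caution in carrying exponents from the classical problem over to the quantum one.

To summarise, we have classified the Fock-space clusters of the disordered Ising model on trees, calculated their number, mean size and frozen fraction for the chain, and corrected the probability that they form a single cluster. On every Bravais lattice we have obtained the critical point, the onset of fractality and the finite-size scaling functions, with exponents fixed by the geometry of the bonds.

Several questions are left open. We have no closed form for $\alpha_\mathrm{typ}$ far from the transition, even for the chain. We have not classified clusters on graphs with loops, and our lattice results do not rely on such a classification. It would also be interesting to extend the methods to spin-exchange dynamics, for which Ref.~\cite{rcl} gives a physical argument and numerical evidence that $\nu=2$ in one dimension.

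\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
\textbf{Supplementary material for ``Exact cluster structure and lattice-dependent exponents\\ in Fock-space percolation''}
\end{center}

Here we prove the results of the main text. We treat in turn the classification of clusters on trees, the transfer matrices for the chain, and the transition on general lattices. A \emph{move} is a spin flip along an active edge.

We start with the classification. A move from $\sigma$ to $\sigma'$ leaves the core of $\sigma$ untouched, so that core is contained in the core of $\sigma'$. Moves are reversible. Hence, on any graph, the core and its spin values are constant on a cluster.

Now let the graph be a finite forest. We first show that any spin outside the core can be reversed. Given $\sigma$, repeatedly delete a site $i$ that is hindered by fewer than $k_i$ undeleted neighbours. No site of a locked set is ever deleted, and the final remainder is locked, so the remainder is the core. For a deleted site $i$, let $D_i$ be its connected component among the sites deleted no later than $i$. We claim that there is a sequence of moves inside $D_i$, starting from $\sigma$, in which spin $i$ flips exactly once.

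The claim follows by induction on the order of deletion. Let $j$ be a hindering neighbour of $i$ that was deleted before $i$. The set $D_j\subset D_i$ is connected and excludes $i$, so it lies in the branch at $i$ that contains $j$. Different branches do not interact while $\sigma_i$ is fixed. The sequences for all such $j$ can therefore be performed in succession, and they leave the other neighbours of $i$ unchanged. Fewer than $k_i$ neighbours then hinder $i$, and it can flip.

Next we show, by induction on the number of sites, that any two configurations with empty cores are connected. Choose a leaf $i$ with neighbour $j$. By the claim, each configuration can be moved to one with $\sigma_i=-s_j$. (If $i$ is isolated, use $\sigma_i=1$.) The cores are still empty. Remove $i$ and keep all other thresholds. The two restricted configurations have empty cores, since a set locked in the smaller forest is also locked in the original. They are thus connected by moves in the smaller forest. These are moves in the original forest as well, because $i$ does not hinder $j$.

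Finally, suppose that two configurations have the same core $K$ and agree on it. Remove $K$, and reduce each remaining threshold by the number of hindering neighbours in $K$. Since $K$ is maximal, both restrictions have empty cores with respect to the reduced thresholds. They are therefore connected, by moves that are also allowed in the original system. This completes the classification.

We now specialise to the chain, adding independent dummy signs $s_0$ and $s_{N+1}$. Call site $j$ \emph{straight} if $s_{j-1}=s_{j+1}$, and \emph{twisted} otherwise. These attributes are independent, have probability $1/2$, and are independent of the thresholds. Let $l_j,r_j\in\{0,1\}$ indicate whether $j$ hinders its left and its right neighbour. A sum over $\sigma_j$ is a sum over $l_j$, with $r_j=l_j$ at a straight site and $r_j=1-l_j$ at a twisted one. The bond $(j,j+1)$ is \emph{tight} if $r_j=l_{j+1}=1$. A \emph{trap} is an interval of at least two sites, with thresholds $1,2,\dots,2,1$ and with all its bonds tight.

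A trap is locked. Conversely, every non-empty locked set with positive thresholds contains a trap. To see this, draw arrows from each of its sites $i$ to exactly $k_i$ members that hinder $i$, and take a strongly connected component from which no arrow leaves. On a chain this is an interval of at least two sites, with arrows both ways along each bond. Its end sites emit one arrow and its interior sites two, so it is a trap.

The bonds of an interval can all be made tight if and only if its interior sites are straight, and the spins that achieve this are then unique. A non-empty locked set disconnects Fock space, while if there is none the classification gives a single cluster. This proves the criterion stated above Eq.~\eqref{eq:lambda}. To find its probability, read the chain from the left. Record whether or not the sites read so far end in a $k=1$ site followed by zero or more straight $k=2$ sites. With rows for the old state and columns for the new, in the order (no, yes), the transfer matrix is
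\begin{equation}
\mathbf{T}=\begin{pmatrix}f+a&b\\ f+a/2&a/2\end{pmatrix},\qquad
\lambda=\tfrac12\Big[f+\tfrac32a+\sqrt{(f+\tfrac12a)(f+\tfrac12a+4b)}\Big].
\label{eq:T}
\end{equation}
The two end sites have different threshold probabilities, which affect only the non-negative boundary vectors. Since $\mathbf{T}$ is positive, $\overline{X}_N/\lambda^N$ tends to a positive constant. Substitution gives Eqs.~\eqref{eq:lambda} and \eqref{eq:lambdaexp}.

If all sites were counted as straight, the second row of $\mathbf{T}$ would be $(f,a)$. Its largest eigenvalue would then be $\frac12[f+2a+\sqrt{f(f+4b)}]$, which is the expression $\Lambda$ of Ref.~\cite{rlc}. Thus $\Lambda$ is a lower bound on $\lambda$. The discrepancy already appears for three sites. Take $J=6$, $J_z=1$ and $(h_1,h_2,h_3)=(\frac72,2,-\frac72)$. Spin 3 can flip for only one value of $\sigma_2$, and the states with $\sigma_3=1$ are not connected among themselves, so Eq.~(8) of Ref.~\cite{rlc} gives $X_3=0$. Yet all eight nodes lie on the path of active edges
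\begin{equation}
\up\dn\up\;-\;\dn\dn\up\;-\;\dn\up\up\;-\;\dn\up\dn\;-\;\dn\dn\dn\;-\;\up\dn\dn\;-\;\up\up\dn\;-\;\up\up\up\,.
\end{equation}

Consider next the moments. By the classification, $\sum_\mathcal{C}N_\mathcal{C}^{\,q}$ counts the ways to choose a set $K$, a locked configuration on $K$ that leaves all reduced thresholds positive, and $q$ configurations (replicas) on the complement, each without a trap for the reduced thresholds. This includes $q=0$, because a configuration without a trap always exists: set $l_j=0$ everywhere outside $K$.

Call a site outside $K$ \emph{primed} in a replica if it is the right end of a run of one or more sites outside $K$, joined by tight bonds, with thresholds $1,2,\dots,2$. Here thresholds include any reduction from a core neighbour on the left, but not from one on the right. The conditions on the complement of $K$ are then:
\begin{itemize}
\item[(a)] every threshold is positive after reduction from the left;
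\item[(b)] no site with $k=1$ is joined by a tight bond to a primed site on its left;
\item[(c)] no primed site is hindered by a core site on its right.
\end{itemize}
After reading site $j$ we need only the following information. In state $\sU$, the site is outside $K$ and is not primed. In state $\sP_m$, with $0\le m\le q$, it is primed in some replica, and there are exactly $m$ replicas in which it is primed and $r_j=1$. (For $q=0$, primed means having threshold 1 after reduction from the left.) In state $\sS$, the site is in $K$ and its threshold is met without its right neighbour. In state $\sD$, it is in $K$ and needs a hindering core neighbour on the right. In the last two states $r_j$ is still uniformly distributed, since it depends on whether $j$ is straight.

Summing over the spins at site $j+1$, and averaging over its threshold and straightness, gives
\begin{equation}
\renewcommand{\arraystretch}{1.5}
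\mathbf{M}_q:\quad
\begin{array}{c|cccc}
 & \sU & \sP_n & \sS & \sD\\ \hline
\sU & 2^q(f+a) & b\binom qn & 2\zeta & 2b\\
\sP_m & 2^qf+2^{q-m}a & \mu_{mn} & \zeta & b\\
\sS & 2^q(f+a/2) & \frac12(a+b)\binom qn & 2\zeta+b & a+b\\
\sD & 0 & 0 & \zeta+b/2 & \frac12(a+b)
\end{array}
\label{eq:Mq}
\end{equation}
where binomial coefficients vanish outside their usual range, and
\begin{equation}
\mu_{mn}=2^{q-m-1}a\left[\binom mn+(2^m-2)\delta_{n0}\right]+\frac b2\left[\binom{q-m}{n}+\binom{q-m}{n-m}\right].
\end{equation}
The entries arise as follows.
\begin{itemize}
\item A free site leads to $\sU$ with weight $2^qf$, from any state except $\sD$.
\item After $\sP_m$, a $k=2$ site outside $K$ is primed in those of the $m$ replicas that have $l_{j+1}=1$. There are $n$ of them in $2^{q-m}\binom mn$ ways. If $n=0$ the new state is $\sU$. Otherwise it is $\sP_n$ for a straight site and $\sP_0$ for a twisted one.
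\item After $\sP_m$, a $k=1$ site outside $K$ is primed in every replica, and (b) forces $l_{j+1}=0$ in the $m$ replicas. These have $r_{j+1}=0$ at a straight site and $r_{j+1}=1$ at a twisted one. The other replicas are unconstrained.
\item For a new site outside $K$, the state $\sU$ acts like $\sP_0$, and so does $\sS$ when $r_j=0$. When $r_j=1$ in state $\sS$, a $k=1$ site is excluded by (a) and a $k=2$ site is primed in every replica.
\item A new site in $K$ may have either value of $l_{j+1}$ after $\sU$ or $\sS$. It must have $l_{j+1}=0$ after $\sP_m$, by (c), and $l_{j+1}=1$ after $\sD$. If it is hindered by a core site on its left, which has probability $1/2$ after $\sS$ or $\sD$, then $k\le1$ gives $\sS$ and $k=2$ gives $\sD$. Otherwise $k=0$ gives $\sS$ and $k=1$ gives $\sD$.
\end{itemize}
For $W>W_c$ the matrix is non-negative, irreducible and aperiodic, and the boundary vectors are non-negative and non-zero. The Perron-Frobenius theorem then gives Eq.~\eqref{eq:moments}. Since $\mathcal{S}_\mathrm{avg}=2^{-N}\overline{\sum_\mathcal{C}N_\mathcal{C}^2}$, we have $\alpha_\mathrm{avg}=\log_2(\lambda_2/2)$. Explicitly, in the order $(\sU,\sP_0,\sP_1,\sP_2,\sS,\sD)$,
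\begin{equation}
\renewcommand{\arraystretch}{1.3}
\mathbf{M}_2=\begin{pmatrix}
4f+4a&b&2b&b&2\zeta&2b\\
4f+4a&b&2b&b&\zeta&b\\
4f+2a&a+\frac b2&a+b&\frac b2&\zeta&b\\
4f+a&\frac{3a+b}2&a&\frac{a+b}2&\zeta&b\\
4f+2a&\frac{a+b}2&a+b&\frac{a+b}2&2\zeta+b&a+b\\
0&0&0&0&\zeta+\frac b2&\frac{a+b}2
\end{pmatrix}.
\end{equation}
Near $W_c$ we have $\zeta=0$, $b=\epsilon$ and $f=1-a-b$. At $b=0$ the largest eigenvalue is 4 and is simple. To first order in $b$ its right eigenvector is
\begin{equation}
\Big(1,\ 1,\ 1-\frac{2b}{4-a},\ 1-\frac{2b(12-a)}{(4-a)(8-a)},\ 1+\mathcal{O}(b),\ \frac{b}{8-a}\Big)^T .
\end{equation}
The first row of $\mathbf{M}_2$ then yields $\lambda_2/4=1-b^2[2/(4-a)-1/(8-a)]+\mathcal{O}(b^3)$. With $a=4J_z/J+\mathcal{O}(\epsilon)$ this is Eq.~\eqref{eq:aavg}. Equation~\eqref{eq:atyp} is derived at the end of this supplement.

The frozen fraction follows from a recursion of the kind used for bootstrap percolation on trees~\cite{clr}. For a uniformly chosen node, all the $l_j$ and $r_j$ are independent and uniform. Let $c_j=1$ if site $j-1$ hinders $j$ and belongs to the core of the chain to the left of $j$, computed with $\sigma_j$ held fixed, and let $c_j=0$ otherwise. Then $c_{j+1}=1$ precisely when $r_j=1$ and $c_j+l_{j+1}\ge k_j$. The four variables in this condition are independent, so $y_j=\overline{c_j}$ obeys
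\begin{equation}
y_{j+1}=\tfrac12\big[\zeta+\tfrac12b(1+y_j)+\tfrac12ay_j\big].
\end{equation}
This is a contraction, with fixed point $y=(2\zeta+b)/(4-a-b)$. Define $c'_j$ in the same way from the right. It is independent of $c_j$, and $j$ is in the core if and only if $c_j+c'_j\ge k_j$. This gives Eq.~\eqref{eq:rho}.

We turn now to general lattices. By Eq.~\eqref{eq:k}, flags have $k\le z/2$, with equality when $W<W_c+2J_z$. All other sites have $k\ge z/2+1$, with equality when $|h|\ge J/2-2J_z$. The vertices of $\Z$ are the points $\sum_v\eta_vv$ with $\eta_v=\mathrm{sgn}(u\cdot v)$, where $u$ is orthogonal to no member of $\V$. Thus $p$ is the number of sign patterns that arise in this way.

We first construct a droplet that needs only $p$ flags. For a positive integer $m$, let $\Delta$ consist of the points $\sum_vn_vv$ with integers $0\le n_v\le m$. For each $x\in\Delta$ and each $v$, at least one of $x\pm v$ lies in $\Delta$. Both do if $x$ has a representation with $0<n_v<m$. Suppose instead that $x$ is represented with every $n_v$ equal to $m$ or $0$, and set $\eta_v=+1$ or $-1$ accordingly. If $\eta$ is not one of the $p$ patterns, Gordan's theorem of the alternative gives $\gamma_v\ge0$, not all zero, with $\sum_v\gamma_v\eta_vv=0$. The $\gamma_v$ can be chosen to be integers. Take $m$ larger than all of them, for all such patterns. Then $n_v-\eta_v\gamma_v$ is another representation of $x$, with an intermediate coefficient.

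Hence $p$ corner sites of $\Delta$ have at least $z/2$ neighbours in $\Delta$, and all its other sites have at least $z/2+1$. The all-up configuration on $\Delta$ is locked whenever $h\ge J/2$ at the corners and $h\ge J/2-2J_z$ elsewhere. For $W>W_c$ this has probability at least $\pi_\Delta=(\epsilon/2)^p(J_z/W)^{|\Delta|}$. When it happens, the nodes of any one cluster either all have every spin of $\Delta$ up, or none do. The cluster therefore uses at most $2^{|\Delta|}-1$ configurations of $\Delta$. Applying this to $cN$ disjoint translates of $\Delta$,
\begin{equation}
\overline{\max_\mathcal{C}N_\mathcal{C}}\le2^N\big(1-2^{-|\Delta|}\pi_\Delta\big)^{cN}.
\label{eq:upper}
\end{equation}
This proves that $\alpha_\mathrm{avg}<1$ for all $W>W_c$, and gives the first inequality in Eq.~\eqref{eq:bounds}. The second is Jensen's inequality.

From here on $W<W_c+2J_z$, so that the density of free sites is at least a constant $f_0>0$. Call a set \emph{stable} if each of its sites $i$ has at least $k_i$ neighbours in the set. This notion involves neither spins nor signs. Let $R$ be the union of all stable sets. In a finite system it is what remains after repeatedly deleting sites $i$ that have fewer than $k_i$ undeleted neighbours.

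The spins outside $R$ can be given arbitrary values without moving any spin in $R$. The argument extends the sufficient condition of Ref.~\cite{rlc}. Suppose that the first $n-1$ deleted spins can be set arbitrarily by moves among themselves, whatever the other spins are. Set them so that none hinders the $n$th deleted site. That site can then flip, after which the first $n-1$ can be reset at will. The statement follows by induction.

In particular, the outside neighbours of any site in $R$ can be made non-hindering whenever required. Two configurations are therefore connected if and only if their restrictions are connected in the system consisting of $R$ alone, with unchanged thresholds. Consequently
\begin{equation}
N_\mathcal{C}=2^{N-|R|}\prod_{R'}N_{\mathcal{C}(R')},
\label{eq:factor}
\end{equation}
where $R'$ runs over the connected components of $R$, and $\mathcal{C}(R')$ is the corresponding cluster of the system on $R'$.

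Every finite non-empty stable subset of $\mathbb{Z}^d$ contains at least $p$ flags. Indeed, let $x$ maximise $u\cdot x$ over the set, where $u$ has sign pattern $\eta$. Its neighbours in the set are among the $z/2$ sites $x-\eta_vv$. So $x$ is a flag, and its neighbours in the set are exactly these sites. The site $x$ thus determines $\eta$, and different patterns give different flags.

To control $R$ we need an estimate on droplet growth, which we prove by an induction on dimension in the manner of Ref.~\cite{schonmann}. Within a given region, delete the free sites. Then repeatedly delete any site $x$ such that, for every $v\in\V$, at least one of $x\pm v$ is a deleted site of the region. Say that the region \emph{clears} if all its sites are deleted. A region that clears and contains no flag is disjoint from $R$, because each non-free site has at most $z/2$ undeleted neighbours when it is deleted. Let $\theta_\V(r)$ be the supremum, over $x_0\in\mathbb{R}^d$ and $r'\ge r$, of the probability that the interior of $x_0+r'\Z$ fails to clear. We claim that, uniformly for free-site densities at least $f_0$,
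\begin{equation}
\theta_\V(r)\ \text{decays faster than any power of } r .
\label{eq:theta}
\end{equation}

In dimension zero $\V$ is empty, the deletion rule is vacuous, and $\theta=0$. For the inductive step, a proper face of $x_0+t\Z$ has the form $F=x_0+t(\sum_{v\notin H}\eta_vv+\Z_H)$. Here $H$ is the subspace parallel to $F$, and $\Z_H$ is the zonotope of $\V\cap H$. A point $x$ in the relative interior of $F$ has a representation with $|t_v|<1$ for all $v\in H$. If $t\ge1$ and $v\notin H$, then in $x-\eta_vv$ the coefficient of $v$ is $\eta_v(1-1/t)$, which is also smaller than one in modulus. So $x-\eta_vv$ lies in the relative interior of a face of higher dimension, or in the interior of the zonotope.

Suppose that the interior of the zonotope has been deleted, and treat the faces in order of decreasing dimension. On each face the conditions for $v\notin H$ are then already met. The whole boundary is deleted provided that the relative interior of each face clears under the rule for $\V\cap H$. The sites in the plane of a face, if any, form a translate of the lattice $\mathbb{Z}^d\cap H$. By the inductive hypothesis each face therefore fails with probability at most $\theta_{\V\cap H}(t)$, which decays faster than any power.

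Now let $r$ be large, and take a seed $x_1+\sqrt r\Z$ inside the interior of $x_0+r\Z$. Put $\Z_t=x_1+t\Z$ for $t\le\sqrt r$. For $\sqrt r\le t\le r$ let $\Z_t$ be the translate of $t\Z$ whose centre moves linearly from $x_1$ to $x_0$. Each $\Z_t$ lies in the interior of the later ones, and its boundary contains a site for only $\mathcal{O}(n^d)$ values of $t\in[n,n+1]$. The probability that any face with $t\ge t_0$ fails is thus at most
\begin{equation}
\delta(t_0)=C\sum_{n\ge\lfloor t_0\rfloor}n^d\max_H\theta_{\V\cap H}(n),
\end{equation}
which also decays faster than any power. Fix $t_0$ with $\delta(t_0)\le1/2$. All sites in the interior of $\Z_{t_0}$ are free with probability at least $f_0^{Ct_0^d}$, independently of the faces. The interior of the seed therefore clears with probability at least some $\pi_0>0$, independent of $r$. There is room for $n_r=\lfloor c\sqrt r\rfloor$ disjoint seeds. The interior of $x_0+r\Z$ clears if one of them clears and, for every seed, no face with $t\ge\sqrt r$ fails. The failure probability is at most $(1-\pi_0)^{n_r}+n_r\delta(\sqrt r)$, which proves Eq.~\eqref{eq:theta}.

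We next coarse-grain. Partition the torus into rectangular blocks with sides between $\ell$ and $2\ell$, where $\ell$ exceeds the range of the bonds. Enclose each block in the interior of a translate of $C_0\ell\Z$, with $C_0$ depending only on $\V$. A block is \emph{good} if this region clears and contains no flag, and \emph{bad} otherwise. Each region meets at most $D$ regions, itself included, with $D$ independent of $\ell$. A block is bad with probability at most $\theta_\V(C_0\ell)+C\ell^d\epsilon$. Choosing first $\ell$ large and then $\epsilon$ small, we make this less than $\beta=(e^33^d)^{-D}$.

An \emph{island} $\Gamma$ is a maximal connected set of bad blocks, where blocks are adjacent if they touch. Every component of $R$ lies within an island, and $R\cap\Gamma$ is the largest stable subset of $\Gamma$. Let $\Gamma^+$ be the union of the regions of the blocks in or adjacent to $\Gamma$. The fields in $\Gamma^+$ determine whether $\Gamma$ is an island.

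At most $(e3^d)^n$ connected sets of $n$ blocks contain a given block. If $j$ sites are specified, any such set includes at least $n/D-j$ blocks whose regions are disjoint and avoid those sites. Summing over the positions of $j$ flags, we obtain
\begin{equation}
\mathrm{Prob}\left(\begin{array}{c}\text{a given block is in an island $\Gamma$ of $n$ blocks,}\\ \text{with at least $j$ flags in $\Gamma^+$}\end{array}\right)
\le(e3^d)^n(Cn\ell^d\epsilon)^j\beta^{n/D-j}\le C_j\epsilon^je^{-n}.
\label{eq:peierls}
\end{equation}
Call an island \emph{small} if it has fewer than $cL$ blocks, with $c$ chosen so that $\Gamma^+$ cannot wrap around the torus. By Eq.~\eqref{eq:peierls} with $j=0$, all islands are small except with probability $\mathcal{O}(e^{-cL})$. A small island that meets $R$ contains at least $p$ flags. For $W\le W_c$ there are no flags, so $R$ is empty and there is a single cluster with probability $1-\mathcal{O}(e^{-cL})$. For small $\epsilon>0$, the case $j=p$ gives $\overline{|R|}\le CN\epsilon^p+\mathcal{O}(e^{-cL})$. Since every cluster has $N_\mathcal{C}\ge2^{N-|R|}$, the last inequality in Eq.~\eqref{eq:bounds} follows.

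To obtain the amplitudes, consider two functions $\phi$ of a finite set of sites and its fields. The first is the Shannon entropy, in bits, of the partition of its equally weighted configurations into clusters. The second equals 1 if there is more than one cluster, and 0 otherwise. Both lie between zero and the number of sites. For a set $Q\subset\mathbb{Z}^d$ of $p$ sites, let $\langle\cdot\rangle_Q$ denote the average with flags of random sign on $Q$ and all other fields uniform on $(-J/2,J/2)$. This is the distribution of thresholds and signs given that the flags are exactly $Q$, and it does not depend on $W$.

The counting behind Eq.~\eqref{eq:peierls} applies to this distribution too, with the blocks repeated periodically. It shows that island sizes have exponential tails. Hence $R$ is either empty, or a single finite component containing $Q$. The sum
\begin{equation}
A_\phi=\sum_{Q\ \text{modulo translations}}\langle\phi(R)\rangle_Q
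\label{eq:Aphi}
\end{equation}
is bounded by $C\sum_nn^{p+1}e^{-n}$, and so converges. It is positive for both choices of $\phi$, as one sees by taking $Q$ to be the corners of $\Delta$. We define $A$ and $\kappa$ to be its values for the first and second choice.

Now average $\sum_\Gamma\phi(R\cap\Gamma)$. Islands that are not small contribute $\mathcal{O}(e^{-cL})$. Small islands with fewer than $p$ flags in $\Gamma^+$ contribute nothing, and those with more contribute $\mathcal{O}(N\epsilon^{p+1})$ by Eq.~\eqref{eq:peierls}. The rest contribute exactly
\begin{equation}
\sum_{\Gamma\ \mathrm{small}}\ \sum_{Q\subset\Gamma^+}\epsilon^p(1-\epsilon)^{|\Gamma^+|-p}\,\big\langle\phi(R\cap\Gamma)\,\mathbf{1}[\Gamma\text{ is an island}]\big\rangle_Q .
\end{equation}
Replacing the power of $1-\epsilon$ by unity changes this by at most $CN\epsilon^{p+1}\sum_nn^{p+2}e^{-n}$. At fixed $Q$, the sum over $\Gamma$ then gives $\langle\phi(R)\rangle_Q$, apart from islands that are not small. Therefore
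\begin{equation}
\overline{\textstyle\sum_\Gamma\phi(R\cap\Gamma)}=N\big[A_\phi\epsilon^p+\mathcal{O}(\epsilon^{p+1})\big]+\mathcal{O}(e^{-cL}).
\label{eq:expansion}
\end{equation}
For the entropy, Eq.~\eqref{eq:factor} shows that the left side is $N-\log_2\mathcal{S}_\mathrm{typ}$. This proves Eq.~\eqref{eq:A}. Since $N\epsilon^p=g^p$, it also proves the second limit in Eq.~\eqref{eq:scaling}.

For the first limit we use the following theorem~\cite{agg}. Let $I_B$ be finitely many indicator variables, each independent of the collection of all those outside a neighbourhood $\mathcal{N}_B\ni B$, and let $\mu=\sum_B\overline{I_B}$. Then
\begin{equation}
\Big|\mathrm{Prob}\Big(\sum_BI_B=0\Big)-e^{-\mu}\Big|\le\sum_B\sum_{B'\in\mathcal{N}_B}\overline{I_B}\;\overline{I_{B'}}+\sum_B\sum_{B'\in\mathcal{N}_B\setminus\{B\}}\overline{I_BI_{B'}} .
\label{eq:agg}
\end{equation}
Order the blocks, and put $n_0=\lceil\ln^2L\rceil$. Let $I_B=1$ if $B$ is the first block of an island $\Gamma$ of at most $n_0$ blocks for which $R\cap\Gamma$ has more than one cluster. Larger islands occur with probability $\mathcal{O}(Ne^{-n_0})\to0$. In their absence, Eq.~\eqref{eq:factor} shows that Fock space is connected if and only if every $I_B$ vanishes. By Eqs.~\eqref{eq:peierls} and \eqref{eq:expansion}, $\mu\to\kappa g^p$.

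Each $I_B$ depends only on fields within distance $\mathcal{O}(n_0)$ of $B$, so we may take $\mathcal{N}_B$ to be a ball of radius $\mathcal{O}(n_0)$. We have $\overline{I_B}\le C\epsilon^p$. Two distinct islands counted within one such ball require $2p$ flags within distance $\mathcal{O}(n_0)$ of $B$, so $\overline{I_BI_{B'}}\le(Cn_0^d\epsilon)^{2p}$. The right side of Eq.~\eqref{eq:agg} is therefore at most a constant times $N\epsilon^{2p}=g^{2p}/N$, multiplied by a power of $\ln L$. It tends to zero, and so $\overline{X}_N\to e^{-\kappa g^p}$.

Finally, we evaluate Eq.~\eqref{eq:Aphi} for the nearest-neighbour chain, where $Q=\{0,n+1\}$ with $n\ge0$. The set $R$ is the interval $[0,n+1]$ if all $n$ intervening sites have $k=2$, and is empty otherwise. It has more than one cluster if and only if these sites are also straight. The joint probability is $(2J_z/J)^n$. In that case the trap is an isolated node, and by the classification the other $2^{n+2}-1$ configurations form one cluster. Hence
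\begin{equation}
A=\sum_{n=0}^\infty\Big(\frac{2J_z}{J}\Big)^nH_2(2^{-n-2}),\qquad \kappa=\frac{J}{J-2J_z}.
\end{equation}
Free sites never belong to $R$, so by Eq.~\eqref{eq:factor} opening the ring affects only the sites beyond the outermost free ones. This changes $\overline{\log_2N_\mathcal{C}}$ by $\mathcal{O}(1)$, and Eq.~\eqref{eq:atyp} follows. The value of $\kappa$ agrees with Eq.~\eqref{eq:lambdaexp}, which reads $1-\lambda=\kappa\epsilon^2+\mathcal{O}(\epsilon^3)$ and was obtained separately from the transfer matrix \eqref{eq:T}.

\end{document}
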